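\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Hamiltonian Cycles and Fillings in Simplicial Complexes\\ of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An acyclic $d$-chain on $n$ vertices has at most $\binom{n-1}{d}$ simplices. Mathew, Newman, Rabinovich and Rajendraprasad conjectured that for large $n$ every nonzero $(d-1)$-cycle is the boundary of an acyclic chain of exactly this size, over $\Q$ and over $\F_2$, apart from a parity obstruction over $\F_2$ for even $d$ that costs one simplex. They proved this for $d\le2$, and came within $O(n^{d-3})$ simplices in general.

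We prove the conjecture for all $d$ and both fields. It holds as soon as $n\ge cd$, where $c$ is an absolute constant. Over $\F_2$ the constant cannot be taken below $5/4$.

This determines the size of the largest simple $d$-cycle for all $n\ge cd$. Hamiltonian $d$-cycles always exist over $\Q$. Over $\F_2$ they exist if and only if $d$ is odd or $\binom{n-1}{d}$ is odd.
\end{abstract}

\section{Introduction}

Consider graphs first. Every nonempty set $Z$ of vertices of $K_n$ of even size is the set of odd-degree vertices of a spanning tree. To see this, join two vertices of $Z$ by a path through all the vertices outside $Z$, and attach the rest of $Z$ to the first vertex of the path. For $|Z|=2$ the tree is a Hamiltonian path, and one more edge closes a Hamiltonian cycle.

In dimension $d$ the role of $Z$ is taken by a $(d-1)$-cycle of the complete complex $K_n^d$, and the role of spanning trees by the hypertrees of Kalai~\cite{Kalai}. These are the maximal acyclic sets of $d$-simplices, and all have size $\binom{n-1}{d}$. A \emph{filling} of $Z$ is a $d$-chain with boundary $Z$. The \emph{deficit} of an acyclic filling is the amount by which its size falls short of $\binom{n-1}{d}$. A simple $d$-cycle has size at most $\binom{n-1}{d}+1$, and is called \emph{Hamiltonian} if equality holds. Hamiltonian cycles correspond to $0$-deficit fillings of the boundary of a simplex.

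These notions were studied by Mathew, Newman, Rabinovich and Rajendraprasad. They first obtained fillings of deficit $O(n^{d-2})$~\cite{MNRR15}. In~\cite{MNRR} they improved this to $O(n^{d-3})$ over $\F_2$ and over $\Q$, settled the case $d=2$, and constructed Hamiltonian $3$-cycles over $\F_2$ for infinitely many $n$. They conjectured~\cite[Conjecture~2.2]{MNRR} that for every $d$ and large $n$ the only obstruction to deficit $0$ is a parity condition over $\F_2$. We know of no later improvement. Long simple cycles in general complexes are studied in~\cite{MNR}, and the dual problem of large hypercuts, which corresponds to bounded $n-d$, in~\cite{LNPR}.

We prove the conjecture, with a threshold for $n$ that is linear in $d$ (Theorem~\ref{thm:main}). In particular, Hamiltonian cycles exist in every dimension (Corollary~\ref{cor:ham}).

A word on the method. The construction in~\cite{MNRR} removes one vertex at a time, and loses simplices whenever the recursion reaches a small vertex set. We use this recursion only for a rough filling. We then repair all its losses at once, with the help of a set $W$ of vertices whose size does not depend on $d$. Simplices are grouped by their part outside $W$, and the groups are adjusted by linear algebra along disjoint hypertrees. Keeping local switches in reserve is in the spirit of the absorbing method~\cite{RRS}. The rational case is deduced from the binary one.

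\subsection{Terminology and Preliminaries}

\subsubsection{Standard notions}

We index simplices by cardinality, so a $d$-simplex is a \emph{$k$-set} with $k=d+1$. The field is $\F_2$ unless stated otherwise, and a chain over $\F_2$ is identified with its support.

\head{Chains and cycles.} Let $C_j(V)$ be the space of chains of $j$-subsets of a nonempty set $V$, and let $Z_j(V)$ be the kernel of $\partial$ on it. We allow $j=0$, where $C_0=Z_0$ is spanned by the empty set. For chains on disjoint vertex sets, the join $X*Y$ is the bilinear extension of union. Over $\F_2$ we have $\partial(X*Y)=\partial X*Y+X*\partial Y$. Over $\Q$ we write the vertex $v$ first, so that $\partial(v*Y)=Y-v*\partial Y$. The \emph{link} of a set $e$ in $X$ is $\{\sigma\setminus e: e\subseteq\sigma\in X\}$. A family \emph{covers} a set if one of its members contains that set. A nonzero cycle is \emph{simple} if no proper subset of its support supports a nonzero cycle.

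\head{Forests and hypertrees.} A \emph{forest} is a family of $j$-sets that supports no nonzero cycle, and a \emph{hypertree} is a maximal forest. We write $\langle\partial G\rangle$ for the span of the boundaries of the members of $G$. For $j\ge1$, the boundaries of the members of a hypertree of $j$-sets form a basis of $Z_{j-1}(V)$. Hence a hypertree covers all $(j-1)$-sets when $|V|\ge j$, and it has
\[
r_j(|V|)=\binom{|V|-1}{j-1}
\]
members. The $j$-sets through a fixed vertex form a hypertree. A hypertree of $1$-sets is a single vertex, and the only hypertree of $0$-sets is the empty family.

\subsubsection{Less common notions and facts}

\head{Pivoting.} This is the recursive step of~\cite{MNRR}, and it works over any field. Write a cycle as $Z=Z_0+v*L$, where $Z_0$ and $L$ avoid the vertex $v$. Then $L$, the link of $v$, is a cycle. If $F$ fills $L$ on $V\setminus\{v\}$, then the \emph{residual} $Z'=Z_0+F$ is a cycle on $V\setminus\{v\}$. If $T'$ fills $Z'$ on this set, then
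\begin{equation}\label{eq:pivot}
T=T'-v*F
\end{equation}
fills $Z$. If $F$ and $T'$ are forests, so is their \emph{conical extension} $T'\cup v*F$: a cycle in it has zero link at $v$, and so lies in $T'$. By counting, the same holds for hypertrees.

\head{Matched families.} Let $X$ be a family of $j$-sets and $P$ a family of $(j-1)$-sets. Consider the inclusion matrix with rows $P$ and columns $X$. We say that $P$ \emph{detects} $X$ if the columns are independent, that is, if no nonzero chain on $X$ has a boundary that vanishes on $P$. We say that $P$ and $X$ are \emph{matched} if the matrix is square and invertible.

\begin{claim}\label{cl:match}
\begin{enumerate}
\item[(a)] Let $X$ be a hypertree. If the complement of $P$ contains a hypertree, then the rows are independent, so $P$ is matched with a subfamily of $X$. If the complement of $P$ is a hypertree, then $P$ is matched with $X$, and so detects every forest.
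\item[(b)] Colour the $(j-1)$-sets arbitrarily. Every forest of $j$-sets splits into parts $X_s$, one for each colour $s$, such that $X_s$ is matched with a family of sets of colour $s$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The map $\partial$ sends the chains on $X$ bijectively to $Z_{j-1}$. Every chain on $P$ can be completed to a cycle, in exactly one way, by a chain on a given hypertree disjoint from $P$.

(b) Take an invertible square submatrix that uses all the columns. Expand its determinant along the colour classes of the rows, and take a nonzero term.
\end{proof}

\head{Disjoint hypertrees.} Edmonds' theorem~\cite{Edmonds} states that a matroid on $\Omega$ has $q$ disjoint bases if and only if $|\Omega\setminus X|\ge q(\rk\Omega-\rk X)$ for all $X\subseteq\Omega$.

\begin{claim}\label{cl:pack}
Let $|U|=u$ and $1\le j\le u/2$. After at most $u/4$ of the $j$-subsets of $U$ are discarded, the rest contain $\lfloor u/(2j)\rfloor$ disjoint hypertrees.
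\end{claim}
\begin{proof}
Let $X$ be a family of $j$-sets of rank less than $r=r_j(u)$, and let $\overline X$ be its complement among all $j$-sets. A randomly relabelled hypertree contains each $j$-set with probability $j/u$, and it has at least $r-\rk X$ members in $\overline X$. Thus $|\overline X|\ge(u/j)(r-\rk X)$.

Next take $\sigma$ with $\partial\sigma\notin\langle\partial X\rangle$. For every $v\notin\sigma$, some $j$-subset of $\sigma\cup\{v\}$ through $v$ lies in $\overline X$. Hence $|\overline X|\ge u-j\ge u/2$, and at least half of $\overline X$ is not discarded. So the remaining sets have full rank and satisfy Edmonds' condition.
\end{proof}

\section{Acyclic Fillings of Maximum Size}

Over $\F_2$, a chain $T$ of $d$-simplices satisfies $|\partial T|\equiv(d+1)|T|\pmod 2$. This leads to the following condition from~\cite{MNRR}, which is necessary for deficit $0$.

\begin{definition}
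A $(d-1)$-cycle $Z$ over $\F_2$ on $n$ vertices satisfies the \emph{parity condition} if $d$ is odd or $|Z|\equiv\binom{n-1}{d}\pmod2$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $d\ge1$ and $n\ge cd$, and let $Z$ be a nonzero $(d-1)$-cycle of $K_n^d$.
\begin{enumerate}
\item[(i)] Over $\F_2$, the cycle $Z$ has an acyclic filling of deficit $0$ if it satisfies the parity condition, and of deficit $1$ otherwise.
\item[(ii)] Over $\Q$, the cycle $Z$ has an acyclic filling of deficit $0$.
\end{enumerate}
\end{theorem}

The case $d=0$ is trivial. We make no attempt to optimize $c$, and take
\[
m=2^{20}+121,\qquad K=2^{m+3},\qquad c=3K.
\]
For the induction we need a slightly stronger form of (i). Call a filling by $k$-sets \emph{large} if it is acyclic, covers every $(k-1)$-set, and has deficit at most $1$, with deficit $0$ when $k$ is even.

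\begin{theorem}\label{thm:f2}
Let $k\ge2$ and $|V|=n\ge Kk$. Every nonzero $Z\in Z_{k-1}(V)$ has at least two large fillings. If $k\ge4$ is even, then there are four large fillings and a pair $e$ of vertices whose links in these fillings are distinct, two of even size and two of odd size.
\end{theorem}

For odd $k$, parity decides whether a large filling has deficit $0$ or $1$. So Theorem~\ref{thm:f2} implies Theorem~\ref{thm:main}(i). The rest of this section prepares its proof.

\subsection{A rough filling}

We first run the pivoting recursion and record what it fails to span.

\begin{lemma}\label{lem:rough}
Let $k\ge1$ and $|U|\ge k+1$. Every nonzero $Z\in Z_{k-1}(U)$ has at least two acyclic fillings $F$ with the following property. There is a union $N$ of three forests of $(k-1)$-sets such that $\langle\partial F\rangle$ and the members of $N$ together span $C_{k-1}(U)$.
\end{lemma}
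\begin{proof}
For $k=1$, let $F$ be any vertex and let $N$ be empty. Suppose $k\ge2$ and $|U|=k+1$. The two fillings of $Z$ are complementary proper subfamilies of $\partial U$, so both are forests. Let $N$ consist of all $(k-1)$-sets. Each of these contains one of any three fixed vertices, so $N$ is a union of three forests.

Otherwise, pivot at a vertex $v$ with nonzero link $L$. By induction $L$ has two fillings as required. Choose one, $F_1$, whose residual is nonzero, and let $N_1$ be its family. Let $F_0$ be either of two such fillings of the residual, with family $N_0$. Put $F=F_0\cup v*F_1$ and $N=N_0\cup v*N_1$. By conical extension, $F$ is a forest and $N$ is a union of three forests. Using $\langle\partial(v*F_1)\rangle$ and $v*N_1$ we can cancel the part of any chain that contains $v$. What remains is spanned by $\langle\partial F_0\rangle$ and $N_0$.
\end{proof}

\subsection{Levels, pieces and trades}

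Let $V=U\sqcup W$ with $|W|=m$. The \emph{level} of a set is the number of its vertices in $W$, and $T^{(j)}$ denotes the part of a chain $T$ at level $j$. A chain of $k$-sets can be written as
\[
T=\sum_{\tau\subseteq U}G_\tau*\tau,\qquad G_\tau\in C_{k-|\tau|}(W).
\]
We call $G_\tau$ a \emph{piece} of level $k-|\tau|$. Write $\partial=\partial_U+\partial_W$ according to where the deleted vertex lies. These two operators commute, and each has square zero. The equation $\partial T=Z$ is the system
\begin{equation}\tag{$E_j$}
\partial_UT^{(j)}+\partial_WT^{(j+1)}=Z^{(j)},\qquad j\ge0.
\end{equation}

If all pieces of positive level are hypertrees on $W$ and there is nothing at level $0$, then $T$ is a hypertree. We need more freedom, so we let extra cycles at one level compensate for missing sets at the next.

\begin{definition}
For $1\le j\le\min(k,m)$, a \emph{trade at level $j$} is a triple $(X,P,\C)$. Here $X$ is a family of $(k-j+1)$-subsets of $U$, $P$ is a family of $(k-j)$-subsets of $U$ that detects $X$, and $\C$ is a nonempty subset of $Z_{j-1}(W)$.

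A chain $T$ \emph{fits} a collection of trades $(X_t,P_t,\C_t)$ if every piece $G_\tau$, of level $j$ say, satisfies the following.
\begin{enumerate}
\item[(a)] The cycles supported on $G_\tau$ have a basis consisting of one member of $\C_t$ for each trade $t$ at level $j+1$ with $\tau\in X_t$.
\item[(b)] Suppose $j\ge1$, and let $Q_\tau=Z_{j-1}(W)/\langle\partial G_\tau\rangle$. For each trade $t$ at level $j$, all members of $\C_t$ have the same image in $Q_\tau$. This image is zero if $\tau\notin P_t$. The images for the trades with $\tau\in P_t$ form a basis of $Q_\tau$.
\end{enumerate}
\end{definition}

Counting dimensions, such a piece has size
\begin{equation}\label{eq:size}
|G_\tau|=r_j(m)+\#\{t:\tau\in X_t\}-\#\{t:\tau\in P_t\}.
\end{equation}

\begin{lemma}\label{lem:fit}
A chain $T$ that fits a collection of trades is acyclic, and has deficit $\sum_t(|P_t|-|X_t|)$. Suppose also that for each trade, either $P_t$ and $X_t$ are matched or $\C_t$ has two members with disjoint supports. Then $T$ covers every $(k-1)$-set that does not contain $W$.
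\end{lemma}
\begin{proof}
The deficit follows from~\eqref{eq:size} and the identity $\sum_j\binom{n-m}{k-j}r_j(m)=r_k(n)$.

Suppose $\Gamma=\sum\Gamma_\tau*\tau$ is a nonzero cycle supported on $T$, and let $j$ be its lowest level. Then $\partial_W\Gamma^{(j)}=0$. By (a), for $|\tau|=k-j$ we have $\Gamma_\tau=\sum_t\gamma_t(\tau)C_{t,\tau}$. Here $t$ runs over the trades at level $j+1$, $\gamma_t$ is a chain on $X_t$, and $C_{t,\tau}\in\C_t$. For $|\eta|=k-j-1$, the equation $\partial\Gamma=0$ gives
\[
\sum_{\tau\supset\eta,\ |\tau|=k-j}\Gamma_\tau=\partial\Gamma_\eta\in\langle\partial G_\eta\rangle .
\]
Pass to $Q_\eta$. By (b), $\partial\gamma_t$ vanishes at $\eta$ whenever $\eta\in P_t$. Since $P_t$ detects $X_t$, every $\gamma_t$ is zero. Thus $\Gamma^{(j)}=0$, a contradiction.

Now let $f\cup\tau$ be a $(k-1)$-set with $f\subsetneq W$ and $\tau\subseteq U$, and suppose that $G_\tau$ does not cover $f$. Then the coefficient of $f$ is a well-defined nonzero linear form on $Q_\tau$. By (b), there is a trade with $\tau\in P_t$ such that $f$ belongs to every member of $\C_t$. This trade must be matched, so some $\tau'\in X_t$ contains $\tau$. By (a) we have $f\in G_{\tau'}$, and $f\cup\tau'\in T$ covers $f\cup\tau$.
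\end{proof}

\subsection{Pieces of levels 2 and 3}

From now on $W$ is the disjoint union of the following:
\begin{itemize}
\item a set $A$ of $2^{20}$ vertices;
\item fifteen \emph{special pairs} $c_{i,s}$, for $i\in[3]$ and $s\in[5]$, where $s$ is the \emph{colour} of the pair;
\item three copies $\Pi_1,\Pi_2,\Pi_3$ of $\Z_5\times[6]$;
\item one more vertex, which makes $m$ odd.
\end{itemize}
Let $\C_i\subseteq Z_2(W)$ consist of the six disjoint pentagons $\Z_5\times\{x\}$ in $\Pi_i$, each in its natural cyclic order.

\begin{lemma}\label{lem:graph}
Let $Y\subseteq W$ have even size, and let $D$ be a $4$-cycle on $W$. Assume that $Y$ has a vertex in $A\setminus V(D)$. Let $I$ be a set of special pairs disjoint from $V(D)$, and let $J\subseteq[3]$. Then there is a graph $G$ on $W$ such that each of $G$ and $G+D$ has boundary $Y$ and has the following properties.
\begin{enumerate}
\item[(a)] Its cycle space has a basis consisting of one pentagon from $\C_i$ for each $i\in J$.
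\item[(b)] Every special pair outside $I$ lies within a component. The pairs in $I$, viewed as edges, join the components into a tree.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a vertex of $(Y\cap A)\setminus V(D)$ as the \emph{root} $r$. For each pair $\{x,x'\}\in I$ in turn, split off one component as follows. If one of the two vertices is not in $Y$, make it an isolated vertex. If both are in $Y$, make the edge $rx$ a component, and let $x'$ be the new root. In both cases the pair joins the new component to a vertex that remains.

Let $W'$ be the set that remains at the end. It meets $Y$ in an even set that contains the current root $r$. It suffices to find a connected graph on $W'$ with boundary $Y\cap W'$ that satisfies (a), and keeps these properties when $D$ is added.

We partition $W'\setminus\{r\}$ into \emph{blocks} $B$, each carrying a connected graph $G_B$. The \emph{ports} of $B$ are the vertices of $(Y\cap B)+\partial G_B$. Every block will have at most two ports.
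\begin{itemize}
\item One block is $V(D)$, where $D=x_1x_2x_3x_4$. Its graph is one of the paths $x_2x_1x_3x_4$ and $x_1x_2x_4x_3$. Their boundaries are complementary in $V(D)$, so one of them gives at most two ports. Adding $D$ turns either path into another path with the same ends.
\item For each $i\in J$, choose two pentagons $C,C'\in\C_i$ disjoint from $V(D)$, with $|Y\cap V(C)|\le|Y\cap V(C')|$. Take $C$ together with a matching of $Y\cap V(C)$ into $Y\cap V(C')$. This is a block with no ports.
\item Every other vertex is a block by itself.
\end{itemize}
The number of ports of $B$ has the parity of $|Y\cap B|$. So the number of one-port blocks is odd. Start at $r$, pass once through each block with zero or two ports, and finish at the port of a one-port block. A block with two ports is entered at one port and left from the other. A block with no ports is entered and left at the same vertex. Finally, join the ports of the remaining one-port blocks to $r$.

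The new edges form a tree on the blocks and $r$. Their boundary consists of $r$ and all the ports, as required.
\end{proof}

\begin{lemma}\label{lem:triples}
Let $J\subseteq[3]$, let $B\subseteq W$ be a $4$-set, and let $f'$ be a triple in $B$. There is a forest $G$ of triples on $W$ that contains the other three triples of $B$ and has the following property. In $Z_2(W)/\langle\partial G\rangle$, all members of $\C_i$ have the same image. This image is zero for $i\notin J$, and the images for $i\in J$ form a basis.
\end{lemma}
\begin{proof}
Define a graph $\Gamma$ on $\Pi_1\cup\Pi_2\cup\Pi_3$ with no edges between different $\Pi_i$. For $i\notin J$, it is complete on $\Pi_i$. For $i\in J$, two vertices of $\Pi_i$ are adjacent if their first coordinates differ by $0$ or $\pm1$. Let $\Lambda_0$ be spanned by the triangles of $\Gamma$, and let $\Lambda=\Lambda_0+Z_2(B)$. Two pentagons of $\C_i$ bound a triangulated cylinder in $\Gamma$, so their sum is in $\Lambda_0$. Also $\C_i\subseteq\Lambda_0$ for $i\notin J$.

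Choose $C_i\in\C_i$ for each $i\in J$. We claim that these are independent modulo $\Lambda$. For $i\in J$, let $\omega_i$ count modulo $2$ the edges of $\Pi_i$ whose ends have first coordinates $0$ and $1$. A cycle of $\Gamma$ of length at most $4$ cannot wind around $\Z_5$, so $\omega_i$ vanishes on it. Suppose $\sum a_iC_i=X+X'$, with $X\in\Lambda_0$ and $X'\in Z_2(B)$. Then $X'$ is supported on $\Gamma$, and it is zero, a triangle or a $4$-cycle. Applying $\omega_i$ gives $a_i=0$, which proves the claim.

Start with the three given triples, and add triples until their boundaries form a basis of $\Lambda$. Then add further triples until the boundaries, together with the $C_i$, form a basis of $Z_2(W)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Fillings over $\F_2$}

We prove Theorem~\ref{thm:f2} by induction on $k$. For $k=2$, the construction at the start of the paper gives at least two trees. Indeed, if two or more vertices lie outside $Z$, we can vary their order on the path. Otherwise we can vary the first vertex.

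Let $k\ge3$. We construct trades, and a chain $T$ that fits them and satisfies all the equations $(E_j)$. The order of the choices matters: levels $0$ and $1$ come first, then the levels from the top down to $3$, and level $2$ comes last.

\head{Step 0: the set $W$.} Take a $(k-2)$-set $\tau_0$ with nonempty link in $Z$. Choose an $m$-set $W$, disjoint from $\tau_0$, that meets this link in an odd number of vertices. If the link has at least $m$ vertices, take $W$ inside it. Otherwise take exactly one vertex from it. Put $U=V\setminus W$. Since $Z$ is a cycle, $\partial Z^{(0)}=\partial_WZ^{(1)}$, and this chain contains $\tau_0$. So $\partial Z^{(0)}\ne0$.

We have $|U|\ge K(k-1)$. Hence the induction hypothesis applies on $U$ to $k-1$, and to $k-2$ when $k\ge4$. Also, for each $1\le j\le k-1$, Claim~\ref{cl:pack} provides $2^{m+2}$ disjoint hypertrees of $j$-subsets of $U$ that avoid any $2(k-1)$ given sets.

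\head{Step 1: level $0$.} By induction, $\partial Z^{(0)}$ has two large fillings on $U$. Choose one of them, $H$, with $H\ne Z^{(0)}$. Apply Lemma~\ref{lem:rough} to the nonzero cycle $Z^{(0)}+H$, obtaining $F$ and $N$. Put $T^{(0)}=F$.

Since $F$ and $H$ are forests, the boundaries of the members of $F$ and the members of $H$ are together independent in $C_{k-1}(U)$. Extend them to a basis by a family $E\subseteq N\setminus H$. Then the complement $P_1$ of $H\cup E$ is matched with $F$. The only trade at level $1$ is $(F,P_1,\C)$, where $\C$ consists of the nonzero element of $Z_0(W)$. Write $E$ as a disjoint union of forests $E_1,E_2,E_3$.

\head{Step 2: level $1$.} Triangles span $Z_2(W)$, and two triangles with a common edge add up to a $4$-cycle. Hence the cycles of even size in $Z_2(W)$ have a basis $\D_2$ consisting of $4$-cycles. Fix disjoint $(k-1)$-sets $S,S'\subseteq U$. Fix disjoint hypertrees $R_{2,D}$ of $(k-2)$-subsets of $U$, one for each $D\in\D_2$, that avoid $\partial S$ and $\partial S'$. Put $D_\tau=D$ for $\tau\in R_{2,D}$. For all other $(k-2)$-sets $\tau\subseteq U$, put $D_\tau=D_0$, a fixed member of $\D_2$.

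Give each $\tau$ a colour $s\in[5]$ such that $D_\tau$ avoids all special pairs of colour $s$. This is possible because $D_\tau$ has only four vertices. By Claim~\ref{cl:match}(b), each $E_i$ splits into parts $E_{i,s}$, where $E_{i,s}$ is matched with a family $P_{i,s}$ of colour $s$. The trades at level $2$ are the fifteen triples $(E_{i,s},P_{i,s},\{c_{i,s}\})$.

The pieces of level $1$ are the following sets of vertices:
\[
G_\rho=\begin{cases}
\{w_\rho\}&\text{if }\rho\in H,\\
c_{i,s}&\text{if }\rho\in E_{i,s},\\
\text{empty}&\text{if }\rho\in P_1,
\end{cases}
\]
where the vertices $w_\rho\in A$ are still to be chosen. The pieces of levels $0$ and $1$ fit the trades. Since $\partial_WT^{(1)}=H$, equation $(E_0)$ holds. Equation $(E_1)$ requires, for each $(k-2)$-set $\tau\subseteq U$, that $\partial G_\tau$ be the set
\[
Y_\tau=\{w\in W:\tau\cup\{w\}\in Z\}+\sum_{\rho\supset\tau,\ |\rho|=k-1}G_\rho .
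\]
This set has even size, because $\partial_WZ^{(1)}=\partial H=\partial_W\partial_UT^{(1)}$.

The proof of the next claim assigns separate binary coordinates to several independent sets, as in Jaeger's construction of nowhere-zero flows~\cite{Jaeger}.

\begin{claim}\label{cl:root}
The vertices $w_\rho$ can be chosen so that every $Y_\tau$ has a vertex in $A\setminus V(D_\tau)$.
\end{claim}
\begin{proof}
Consider the inclusion matrix whose rows are all the $(k-2)$-subsets of $U$ and whose columns are the members of $H$. We first split the rows into at most four independent classes. Take one of two disjoint hypertrees of $(k-2)$-sets, and its complement. By Claim~\ref{cl:match}(a), each of these two families gives independent rows on a hypertree containing $H$. Since $H$ has deficit at most $1$, each gives independent rows on $H$ after at most one row is removed. Make each removed row a class by itself. It is nonzero, because $H$ covers all $(k-2)$-sets.

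Label the vertices of $A$ bijectively by $(\F_2^5)^4$, and give all other vertices of $W$ the label $0$. Let $\ell_i(w)\in\F_2^5$ be the $i$-th component of the label of $w$, and extend $\ell_i$ additively to sets. Then $\ell_i(Y_\tau)$ is a fixed vector plus the sum of $\ell_i(w_\rho)$ over the $\rho\in H$ that contain $\tau$.

The rows of the $i$-th class are independent. So by choosing the vectors $\ell_i(w_\rho)$, we can give $\ell_i(Y_\tau)$ arbitrary values on that class. The four classes use different components of the labels, so these choices do not interfere. For $\tau$ in the $i$-th class, choose a value outside the span of the four vectors $\ell_i(x)$, $x\in V(D_\tau)$. Then $Y_\tau$ has a vertex outside $V(D_\tau)$ with a nonzero label, and this vertex lies in $A$.
\end{proof}

\head{Step 3: levels $3$ and higher.} Let $h=\min(k,m)$. For $3\le j\le h$, the chains of even size in $C_j(W)$ have a basis $\D_j$ consisting of chains $f+f'$ with $|f\cup f'|=j+1$. Fix disjoint hypertrees $R_j^+$, $R_j^-$ and $R_{j,D}$ (for $D\in\D_j$) of $(k-j)$-subsets of $U$. For $j=k$ these are empty families. Let $R_2^+$ be any hypertree of $(k-2)$-subsets of $U$. For $4\le j\le h$, fix a $j$-set $g_j\subseteq W$.

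At each level $4\le j\le h$ there will be one trade, $(X_{j-1},P_j,\{\partial g_j\})$. At level $3$ there will be three:
\[
(X_2,P_3,\C_1),\qquad (X',P^*,\C_2),\qquad (X'',P^*,\C_3).
\]
For all $j\ge3$ we shall have $P_j\subseteq R_j^-$ and $X_{j-1}\subseteq R_{j-1}^+$. The family $P^*$ is the complement of a fixed hypertree of $(k-3)$-sets, so it detects every forest. The forests $X'$ and $X''$ are chosen in Step~4. They place no condition on the pieces of level $3$ and higher.

Define $\eps(\sum G_\tau*\tau)=\sum|G_\tau|\,\tau$, with coefficients modulo $2$. This map commutes with $\partial_U$.

We treat the levels $j=h,h-1,\dots,3$ in turn. When we reach level $j$, the higher levels satisfy their equations and $X_j$ is known (with $X_h$ empty). Put $B_j=Z^{(j)}+\partial_WT^{(j+1)}$. Equation $(E_j)$ reads $\partial_UT^{(j)}=B_j$. Since $Z$ is a cycle and $(E_{j+1})$ holds,
\begin{equation}\label{eq:closed}
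\partial_UB_j=\partial_WZ^{(j+1)}+\partial_W\bigl(Z^{(j+1)}+\partial_WT^{(j+2)}\bigr)=0 .
\end{equation}

\emph{The trade.} By~\eqref{eq:size}, any pieces that fit will give $\eps(T^{(j)})=s_j+P_j$, where the chain $s_j$ is already known. By~\eqref{eq:closed}, $\eps(B_j)+\partial s_j$ is a cycle. Let $P_j$ be its filling in $R_j^-$. (For $j=k$ there is no equation, and $P_j$ is empty.) The complement of $P_j$ contains $R_j^+$. By Claim~\ref{cl:match}(a), we can choose $X_{j-1}\subseteq R_{j-1}^+$ matched with $P_j$.

\emph{The pieces for $j\ge4$.} The following cases are mutually exclusive.
\begin{itemize}
\item For $\tau\in P_j$, take a hypertree on $W$ containing $g_j$, and delete $g_j$.
\item For $\tau\in X_j$, take a hypertree containing all but one of the $j$-subsets of $g_{j+1}$, and add the missing subset.
\item For $\tau\in R_{j,D}$ with $D=f+f'$, take a hypertree containing all $j$-subsets of $f\cup f'$ except $f'$.
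\item For any other $\tau$, take any hypertree.
\end{itemize}

\emph{The pieces for $j=3$.} Use Lemma~\ref{lem:triples}, where $J$ contains $1$ if $\tau\in P_3$, and contains $2$ and $3$ if $\tau\in P^*$. For $\tau\in X_3$, take $B=g_4$ and add the missing triple. For $\tau\in R_{3,D}$ with $D=f+f'$, take $B=f\cup f'$ with $f'$ as the missing triple. For any other $\tau$, choose $B$ and $f'$ arbitrarily.

In both cases the pieces fit the trades. For $\tau\in R_{j,D}$, the \emph{switch} $G_\tau\mapsto G_\tau+D$ replaces $f$ by $f'$. The piece stays a forest and $\langle\partial G_\tau\rangle$ does not change, so it still fits.

\emph{The correction.} The error $\partial_UT^{(j)}+B_j$ is annihilated by $\partial_U$, and also by $\eps$, by the choice of $P_j$. Hence it equals $\sum_{D\in\D_j}D*y_D$ for some cycles $y_D$ on $U$. For each $D$, fill $y_D$ in $R_{j,D}$, and switch the pieces indexed by this filling. This adds $D*y_D$ to $\partial_UT^{(j)}$. After all the switches, $(E_j)$ holds.

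\head{Step 4: level $2$.} Put $B_2=Z^{(2)}+\partial_WT^{(3)}$, which also satisfies~\eqref{eq:closed}. By~\eqref{eq:size}, any pieces that fit will give $\eps(T^{(2)})=s_2+X'+X''$, where $s_2$ is already known. We choose $X'$ and $X''$ so that
\begin{equation}\label{eq:parity}
\partial X'+\partial X''=y,\qquad\text{where } y=\eps(B_2)+\partial s_2\in Z_{k-3}(U).
\end{equation}
If $k=3$, let $X''$ be a vertex, and let $X'$ be a vertex or empty, as~\eqref{eq:parity} requires. If $k\ge4$, two hypertrees of $(k-2)$-sets that differ in a single member have different boundaries. So we can choose a hypertree $X''$ with $\partial X''\ne y$. By induction, let $X'$ be a large filling of $y+\partial X''$. In both cases $X''$ is a hypertree, and $X'$ is a forest of deficit at most $1$. If $k$ is even, then $X'$ has deficit $0$.

For each $(k-2)$-set $\tau\subseteq U$, obtain $G_\tau$ from Lemma~\ref{lem:graph} with
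\[
Y=Y_\tau,\qquad D=D_\tau,\qquad I=\{c_{i,s}:\tau\in P_{i,s}\},
\]
and with $J$ recording which of $X_2,X',X''$ contain $\tau$. The hypotheses hold by Claim~\ref{cl:root} and the choice of colours. Both $G_\tau$ and $G_\tau+D_\tau$ fit the trades, and both have boundary $Y_\tau$. Thus $(E_1)$ holds.

Now all equations other than $(E_2)$ hold. So the cycle $\partial T+Z$ lies entirely at level $2$, and is therefore annihilated by both $\partial_W$ and $\partial_U$. By~\eqref{eq:parity} it is also annihilated by $\eps$. Hence it equals $\sum_{D\in\D_2}D*y_D$ for some cycles $y_D$ on $U$. Fill each $y_D$ in $R_{2,D}$, and add $D$ to the pieces indexed by this filling. The other equations are unaffected, and we obtain $\partial T=Z$.

\head{Step 5: conclusion.} Every trade is matched, except possibly $(X',P^*,\C_2)$, and the members of $\C_2$ are disjoint. By Lemma~\ref{lem:fit}, $T$ is acyclic, has the same deficit as $X'$, and covers every $(k-1)$-set not containing $W$. Sets of size $k-1$ containing $W$ exist only when $k>m$. In that case $T$ contains $W*R_m^+$, which covers them. So $T$ is a large filling.

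Finally, $D_\tau=D_0$ for all $\tau\in\partial S\cup\partial S'$. So adding either or both of the cycles $D_0*\partial S$ and $D_0*\partial S'$ to $T$ preserves the fit. This gives four large fillings. For an edge $e$ of $D_0$, the link of $e$ changes by $0$, $\partial S$, $\partial S'$ and $\partial S+\partial S'$ respectively. These four chains are distinct. When $k$ is even, $|\partial S|=|\partial S'|=k-1$ is odd, so two of them have odd size and two have even size. This proves Theorem~\ref{thm:f2}.\hfill$\square$

\subsection{Fillings over $\Q$}

In this subsection all chains have rational coefficients with odd denominators. Each coefficient is then \emph{even} or \emph{odd}, and chains can be reduced modulo $2$. Call a chain \emph{good} if its support is a hypertree over $\F_2$. Such a hypertree has an odd maximal minor in its boundary matrix. So it is also a hypertree over $\Q$, and the filling of a cycle in it again has odd denominators. We use two consequences of the definition.
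\begin{itemize}
\item Every $0$-deficit acyclic filling of $Z\bmod2$ \emph{lifts} to a good filling of $Z$ with all coefficients on its support odd.
\item If $F$ and $T'$ in~\eqref{eq:pivot} are good, then $T$ is good.
\end{itemize}
A nonzero rational cycle can be scaled to an integral cycle that is nonzero modulo $2$. So the next theorem implies Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:q}
Let $k\ge2$ and $n\ge Kk+3$. Every cycle $Z$ of $(k-1)$-sets on $n$ vertices that is nonzero modulo $2$ has two good fillings that are distinct modulo $2$.
\end{theorem}
\begin{proof}
If $Z\bmod2$ satisfies the parity condition, lift two fillings given by Theorem~\ref{thm:f2}. So assume that $k$ is odd and that the condition fails. We use induction on $k$.

Call a good chain \emph{reversing} if its support has an odd number of sets with even coefficients. Suppose we pivot at $v$ with a good filling $F$ of the link. The residual is $Z'=Z+\partial(v*F)$. As $k$ is odd, the number of odd coefficients changes, modulo $2$, by the number of odd coefficients of $F$. Also $r_k(n)=r_k(n-1)+|F|$. Hence $Z'$ satisfies the parity condition if and only if $F$ is reversing.

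It is therefore enough to reach the following situation, after at most two preliminary pivots with fillings that are good but not reversing:
\begin{quote}
$(*)$\quad the link of some vertex has two reversing fillings that are distinct modulo $2$.
\end{quote}
Indeed, one of these two leaves a residual that is nonzero modulo $2$. This residual satisfies the parity condition, and its vertex set has size at least $n-3\ge Kk$. We lift two of its fillings and apply~\eqref{eq:pivot}.

\head{The case $k=3$.} Here $Z$ is a weighted graph. Call a vertex \emph{suitable} if its link $L$ has at least three nonzero coefficients, of which at least one is odd. We show that a suitable vertex gives $(*)$.

Suppose first that $L$ has a nonzero even coefficient at $u$. Attach $u$ as a leaf to any other vertex, by an edge that carries this coefficient. The residual agrees with $L$ modulo $2$, so it has two lifted fillings. We obtain two trees, each with exactly one even coefficient.

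Otherwise all nonzero coefficients of $L$ are odd, so there are at least four of them. Two of them, at $u_1$ and $u_2$, have the same sign. Attach $u_1$ as a leaf to $u_2$, by an edge with an odd coefficient. The residual has a nonzero even coefficient at $u_2$, and it still has odd coefficients elsewhere. We are back in the first case.

Now suppose that no vertex is suitable. Then every vertex meets at most two odd edges. Take a vertex $x$ that meets an odd edge. Its link is $\alpha(p-q)$ with $\alpha$ odd. Every Hamiltonian path between $p$ and $q$ on $V\setminus\{x\}$ supports a good filling of this link, with coefficients $\pm\alpha$.

If $Z$ has an edge $yy_0$ with $y\notin\{x,p,q\}$, then $y_0\ne x$. Choose the path so that its two edges at $y$ differ from $yy_0$ and have even (possibly zero) coefficients in $Z$. Then $y$ is suitable in the residual. If there is no such edge, then $Z$ is an odd multiple of a triangle. The residual is then an odd multiple of a Hamiltonian cycle on $n-1$ vertices, and the previous argument applies to it. So at most two preliminary pivots are needed.

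\head{The case $k\ge5$.} Take a vertex $x$ whose link is nonzero modulo $2$. Apply Theorem~\ref{thm:f2} to this link, with the even number $k-1$ in place of $k$. We get a pair $e=\{u,v\}$ and four fillings, which we lift. In the four residuals, the links of $e$ are distinct modulo $2$, two of even size and two of odd size. Hence in one residual $Z'$, the link of $e$ is nonzero modulo $2$ and fails the parity condition, as a cycle of $(k-3)$-sets on $n-3$ vertices. This is our preliminary pivot.

Let $L$ be the link of $v$ in $Z'$. By induction, the link of $u$ in $L$ has two good fillings that are distinct modulo $2$. Both are reversing, because $k-2$ is odd and the parity condition fails. Choose one of them, $G$, such that pivoting $L$ at $u$ leaves a residual that is nonzero modulo $2$. Since $k-1$ is even, this residual has two lifted fillings $F_1,F_2$, distinct modulo $2$. Then $F_1-u*G$ and $F_2-u*G$ are reversing fillings of $L$, which gives $(*)$.
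\end{proof}

\section{The Largest Simple $d$-Cycle on $n$ Vertices}

\begin{corollary}\label{cor:ham}
Let $d\ge1$ and $n\ge cd$. Over $\Q$, the complex $K_n^d$ has a Hamiltonian $d$-cycle. Over $\F_2$, it has one unless both $d$ and $\binom{n-1}{d}$ are even. In that case the largest simple $d$-cycle has size exactly $\binom{n-1}{d}$.
\end{corollary}
\begin{proof}
Let $\sigma$ be a $d$-simplex, and let $T$ be the filling of $\partial\sigma$ given by Theorem~\ref{thm:main}. The support of $T$ does not contain $\sigma$, since otherwise acyclicity would force $T=\sigma$. So $T-\sigma$ is a simple cycle of size $|T|+1$. Over $\F_2$, the cycle $\partial\sigma$ has size $d+1$, so it fails the parity condition exactly when $d$ and $\binom{n-1}{d}$ are even. For even $d$ every $d$-cycle over $\F_2$ has even size, so in that case the size $\binom{n-1}{d}+1$ is impossible.
\end{proof}

The threshold in Theorem~\ref{thm:main} obviously exceeds $d$, so its order of growth is optimal. Over $\F_2$ it cannot even be lowered to $(1+o(1))d$.

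\begin{claim}
Let $n\ge30$ and $d+2\le n\le\frac54(d+1)$. Over $\F_2$, some nonzero $(d-1)$-cycle of $K_n^d$ satisfies the parity condition and has no acyclic filling of deficit $0$.
\end{claim}
\begin{proof}
Put $M=\binom{n}{d+1}\ge30$ and $r=\binom{n-1}{d}=\frac{d+1}{n}M\ge\frac45M$. The binary entropy of $4/5$ is less than $0.73$. So there are at most $\binom Mr\le2^{0.73M}$ hypertrees, and each has a single boundary. At least $2^{r-1}-1>2^{0.73M}$ nonzero cycles satisfy the parity condition.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main}(ii) extends to every field of characteristic $0$. Apply to the coefficients of $Z$ a $\Q$-linear map to $\Q$ that does not annihilate $Z$, and use a hypertree that fills the image with deficit $0$. We have not treated fields of odd characteristic. There, the two choices $G_\tau$ and $G_\tau+D$ in Step~4 no longer realize all multiples of $D$.

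Our constant $c$ is enormous, and for $d=2$ the results of~\cite{MNRR} cover a much better range of $n$. The exact threshold remains open. Over $\F_2$ it lies between $(\frac54-o(1))d$ and $cd$. Over $\Q$ the counting argument does not apply, and we do not know whether $n\ge d+O(1)$ suffices.

\end{document}
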